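# When Does Parallel Analysis Find the Number of Factors? A Sharp Threshold at $N^{1/3}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Parallel analysis is a standard rule for choosing the number of factors. Existing theory shows that it keeps components well above the noise and drops those well below it, which leaves open whether it returns the correct number. We answer this question for the Gaussian factor model with the number of variables $N$ proportional to the sample size. When the factors are detectable, parallel analysis is consistent if and only if the total communality grows faster than $N^{1/3}$. This holds for both the simulation and the permutation versions, at every fixed percentile, and for sparse as well as dense loadings. At and below the threshold we derive the limit law of the number of spurious factors.

## 1. Introduction

Fitting a factor model begins with choosing its dimension. Suppose we observe $T$ independent $N$-dimensional vectors
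$$
y_t=\mu+Af_t+\epsilon_t,\qquad f_t\sim\mathcal N(0,I_K),\quad \epsilon_t\sim\mathcal N(0,\Psi), \tag{1}
$$
where $f_t$ and $\epsilon_t$ are independent and $\Psi=\mathrm{diag}(\psi_1,\dots,\psi_N)$ is positive definite. The goal is to estimate $K$.

Parallel analysis (Horn, 1965) compares the eigenvalues of the sample correlation matrix, one by one, with those of data containing no factors. The reference data are produced in one of two ways. The *simulation* version draws independent normal variables. The *permutation* version shuffles each observed variable separately (Buja and Eyuboglu, 1992). In current practice the comparison uses an upper percentile of the reference eigenvalue (Glorfeld, 1995).

The method owes its reputation mainly to simulation studies such as Zwick and Velicer (1986). Dobriban (2020) gave it a theoretical basis in high dimensions. He showed, under conditions on the signal, that permutations retain the components that stay a fixed distance above the noise level and discard those that stay a fixed distance below it. However, component $K+1$ typically sits at the noise level, so neither statement applies to it. This is the component that decides whether the estimate is correct.

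Our aim is to determine exactly when this component is discarded. The answer depends on the *total communality* $\theta$, the sum over variables of the fraction of variance explained by the factors. The critical order of $\theta$ is $N^{1/3}$.

### 1.1 Related literature

Besides Dobriban (2020), the closest work is Saccenti and Timmerman (2017). They relate the first step of parallel analysis to the Tracy–Widom test and caution against the later steps. Turner (1998) observed that real factors depress the subsequent eigenvalues. Our threshold is the point at which this effect starts to dominate. Modified procedures have been developed by Dobriban and Owen (2019) and by Hong, Sheng and Dobriban (2020), whereas we study the classical one. Other estimators of $K$ include those of Bai and Ng (2002), Onatski (2010), and Fan, Guo and Zheng (2022).

Technically, we rely on the results of Pillai and Yin (2012) for correlation matrices of pure noise. Our perturbation argument follows the idea of eigenvalue sticking for finite-rank deformations (Benaych-Georges, Guionnet and Maida, 2011; Knowles and Yin, 2013). Here the deformation has full rank, because the variables are standardized. Bao (2019) proved a Tracy–Widom law for permuted ranks, while we need a conditional law for permuted data from a factor model. A partition generating function like the one in our Lemma 4 appears in the detection of correlated databases (Elimelech and Huleihel, 2023).

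### 1.2 Contributions

First, we give a necessary and sufficient condition for the consistency of parallel analysis with detectable factors. To our knowledge, no such condition was known. It requires no delocalization of the loadings and no upper bound on factor strength.

Second, we find the limit law of the error when $\theta=O(N^{1/3})$. The probability of extracting too many factors can be arbitrarily close to one, whatever the nominal level.

Third, we show that in this regime permutation and simulation give the same thresholds on the scale of eigenvalue fluctuations.

Section 2 defines the procedure, Section 3 states the main results, and Section 4 treats a variant with a finite-sample guarantee. Proofs are in the appendices.

For a symmetric matrix $M$, we write $\lambda_k(M)$ for its $k$th largest eigenvalue, $n_+(M)$ for its number of positive eigenvalues, and $|M|=(M^2)^{1/2}$. The Euclidean and operator norms are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and a prime denotes transposition. For scalars, $Y\prec a$ or $Y=O_\prec(a)$ means that $\mathbb P(|Y|>N^\varepsilon a)=O(N^{-L})$ for all $\varepsilon,L>0$, uniformly in any indices. An event has *overwhelming probability* if its complement has probability $O(N^{-L})$ for all $L$. Positive constants $c,C$ may change between lines.

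## 2. Methodology

The procedure is scale invariant, so we take every variable to have variance one. Let $a_j'$ be row $j$ of $A$, and put
$$
h_j=\|a_j\|^2=1-\psi_j,\qquad \theta=\sum_{j=1}^Nh_j,\qquad \Sigma=AA'+\Psi .
$$
Let $n=T-1$. Center the observations of variable $j$ and scale them to a unit vector $x_j$ in the $n$-dimensional space $\mathbf 1^\perp\subset\mathbb R^T$. With $X=(x_1,\dots,x_N)$, the sample correlation matrix is $R=X'X$.

For a level $\alpha\in(0,1)$, parallel analysis has two steps.

1. Form $R^*=X^{*\prime}X^*$. In the simulation version, the columns of $X^*$ are independent and uniform on the unit sphere of $\mathbf 1^\perp$. In the permutation version, they are obtained by applying independent uniform permutations to the entries of each $x_j$. Let $q_k$ be the $(1-\alpha)$-quantile of $\lambda_k(R^*)$ given the data.
2. Return $\hat K=\max\{k\ge0:\lambda_j(R)>q_j\text{ for all }j\le k\}$.

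To analyze $R$, we regress each variable on the unobserved factors. Let $F$ be the centered $T\times K$ factor matrix, $\Gamma=(F'F)^{1/2}$, and $\tilde a_j=a_j/\sqrt{\psi_j}$.

**Proposition 1 (Decomposition).** *Let $K<n$. There are independent standard normal vectors $e_j\in\mathbb R^K$ and $g_j\in\mathbb R^{n-K}$, independent of $F$, with the following property. Put*
$$
u_j=\frac{g_j}{\|g_j\|},\qquad v_j=\frac{\Gamma\tilde a_j+e_j}{\|g_j\|},\qquad d_j=\|v_j\|^2 .
$$
*In a suitable orthonormal basis of $\mathbf 1^\perp$, we have $x_j=(v_j',u_j')'/\sqrt{1+d_j}$. Hence, with $U=(u_j)$, $V=(v_j)$, $D=\mathrm{diag}(d_j)$ and $W=U'U$,*
$$
R=(I+D)^{-1/2}(W+V'V)(I+D)^{-1/2}, \tag{2}
$$
*and $U$ is independent of $V$.*

Equation (2) suggests two competing effects. The term $V'V$ places $K$ eigenvalues above those of the noise matrix $W$. The *largest* noise eigenvalue is therefore compared with the $(K+1)$th reference eigenvalue, which gives it an advantage of order $N^{-2/3}$. On the other hand, $D$ lowers the noise eigenvalues by an amount of order $\theta/N$. The two effects balance when $\theta$ is of order $N^{1/3}$.

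## 3. Asymptotic Properties

### 3.1 Assumptions

All parameters in (1) other than $K$ may vary with $N$.

**Assumption 1 (Dimensions).** $K\ge1$ and $\alpha$ are fixed, and $\gamma_N=N/n\to\gamma\in(0,\infty)\setminus\{1\}$.

The exclusion of $\gamma=1$ is inherited from Pillai and Yin (2012).

**Assumption 2 (Detectable factors).** One of the following holds:

(i) $\theta=o(N)$ and $\liminf\lambda_K(\Sigma)>1+\sqrt\gamma$;

(ii) $\liminf\lambda_K(\Sigma)>(1+\sqrt\gamma)^2$.

Condition (i) uses the usual threshold for a sample eigenvalue to separate from the noise. Condition (ii) also covers pervasive factors. Its larger constant keeps strong factors from hiding weaker ones.

### 3.2 Consistency and limit law

Both theorems hold for both versions of parallel analysis.

**Theorem 1 (Consistency).** *Suppose Assumption 1 holds.*

*(i) If $\theta/N^{1/3}\to\infty$, then $\mathbb P(\hat K\le K)\to1$.*

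*(ii) If Assumption 2 also holds, then $\mathbb P(\hat K\ge K)\to1$, and*
$$
\mathbb P(\hat K=K)\to1\quad\text{if and only if}\quad \theta/N^{1/3}\to\infty .
$$

Let $\xi_1>\xi_2>\cdots$ be the Airy$_1$ point process, the joint limit of the rescaled largest eigenvalues of real Wishart matrices. Let $\mathrm{TW}_k$ be the distribution function of $\xi_k$, and $\zeta_k$ its $(1-\alpha)$-quantile. The functions $\mathrm{TW}_k$ are real analytic by their Fredholm determinant formulas (see Bornemann, 2010), and so are strictly increasing.

**Theorem 2 (Spurious factors).** *Suppose Assumptions 1 and 2 hold, and*
$$
\frac{(1+\sqrt\gamma)^{2/3}}{N^{1/3}}\sum_{j=1}^N\frac{h_j}{\sqrt\gamma+h_j}\ \to\ \tau\in[0,\infty). \tag{3}
$$
*Then $\mathbb P(\hat K\ge K)\to1$ and, for every fixed $m\ge1$,*
$$
\mathbb P(\hat K\ge K+m)\ \to\ \mathbb P\big(\xi_j>\zeta_{K+j}+\tau\ \text{ for } j=1,\dots,m\big).
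$$
*In particular, $\mathbb P(\hat K=K)\to\mathrm{TW}_1(\zeta_{K+1}+\tau)<1$.*

**Remark 1.** The sum in (3) lies between $\theta/(1+\sqrt\gamma)$ and $\theta/\sqrt\gamma$. So if $\theta/N^{1/3}$ does not tend to infinity, (3) holds along a subsequence.

### 3.3 Discussions on the threshold

If the eigenvalues of $A'A$ are of order $N^a$ with $0<a\le1$, then Assumption 2 holds. Parallel analysis is then consistent exactly when $a>1/3$. For $a\le1/3$ it is inconsistent, even though all $K$ signal eigenvalues diverge.

When $\theta=o(N^{1/3})$, the limiting success probability $\mathrm{TW}_1(\zeta_{K+1})$ depends only on $K$ and $\alpha$. For $\alpha=0.05$, approximations from the moments tabulated by Bornemann (2010) give about $0.41$ for one factor and $0.04$ for two. These figures are illustrations and are not used in the proofs. Since $\zeta_k\to-\infty$, the limiting probability of at least $m$ spurious factors tends to one as $K$ increases, for every $m$ and $\alpha$.

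## 4. Extension to a Finite-Sample Guarantee

The failure comes from lowering the reference eigenvalue after each accepted factor. A natural alternative compares every eigenvalue with the top reference eigenvalue, as Hong, Sheng and Dobriban (2020) consider for sign flips. For the simulation version, Proposition 1 shows that this rule keeps its level at every sample size.

**Proposition 2.** *Let $\tilde K=\#\{k:\lambda_k(R)>q_1\}$, with $q_1$ from the simulation version. For all $N$, $T$ and every model (1) with $K<n$, we have $\mathbb P(\tilde K>K)\le\alpha$.*

Under Assumptions 1 and 2, the proof of Theorem 1 also gives $\mathbb P(\tilde K\ge K)\to1$.

## 5. Discussion

Parallel analysis stops at the correct place when the factors absorb enough variance to offset its mismatched comparisons. For detectable factors, this happens exactly when $\theta/N^{1/3}\to\infty$.

Our results concern Gaussian data, a fixed number of factors, and exact reference quantiles at a fixed level. We have not treated Monte Carlo error in the quantiles or the use of reference means. Non-Gaussian data and a growing $K$ are the main remaining cases. Normality is used essentially in Proposition 1 and Lemma 4.

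## Appendix A. Proof of Propositions

### A.1 Proof of Proposition 1

Complete the columns of $F\Gamma^{-1}$ to an orthonormal basis of $\mathbf 1^\perp$ that depends only on $F$. In this basis, centered variable $j$ has coordinates $\sqrt{\psi_j}\,(\Gamma\tilde a_j+e_j,\ g_j)$. Given $F$, the vectors $e_j$ and $g_j$ are independent and standard normal. Normalizing gives the formula for $x_j$. The directions $u_j$ are independent of $F$, of the $e_j$ and of the lengths $\|g_j\|$, so $U$ is independent of $V$. ∎

### A.2 Proof of Proposition 2

The lower $(n-K)\times(n-K)$ block of $XX'$ is $U(I+D)^{-1}U'$. Cauchy interlacing gives
$$
\lambda_{K+1}(R)\le\lambda_1\big(U(I+D)^{-1}U'\big). \tag{4}
$$
Given $F$, the variables $\|\Gamma\tilde a_j+e_j\|^2$ are independent noncentral $\chi^2_K$ variables, so they are stochastically larger than central ones. We can therefore couple $D$ with its version $D_0$ for $A=0$ so that $D\succeq D_0$, independently of $U$.

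The matrix $U(I+D_0)^{-1}U'$ is distributed as a principal block of $X^*X^{*\prime}$ in an orthonormal basis of $\mathbf 1^\perp$. Hence $\lambda_{K+1}(R)$ is stochastically no larger than $\lambda_1(R^*)$. ∎

## Appendix B. Proof of Theorems

### B.1 Some technical results

Put
$$
b=(1+\sqrt{\gamma_N})^2,\qquad s=N^{-2/3}\sqrt{\gamma_N}\,(1+\sqrt{\gamma_N})^{4/3},\qquad \kappa=\gamma_N+\sqrt{\gamma_N}.
$$
Call $W$ a *null matrix* if it is the Gram matrix of $N+O(1)$ independent uniform unit vectors in dimension $n+O(1)$. Write $\lambda_k$ and $w_k$ for its eigenvalues and unit eigenvectors.

We use three results of Pillai and Yin (2012). The first is combined with the Wishart limit of Soshnikov (2002). The third is combined with the square-root behavior of the Marchenko–Pastur Stieltjes transform at $b$.

* **Edge limit.** For fixed $m$, $((\lambda_k-b)/s)_{k\le m}$ converges in law to $(\xi_k)_{k\le m}$.
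* **Rigidity.** For $k\le\min(n,N)/3$, the eigenvalue $\lambda_k$ is within $O_\prec(N^{-2/3}k^{-1/3})$ of the upper $k/N$ quantile of the Marchenko–Pastur law.
* **Local law.** For $|z-b|\le c$ and $|\mathrm{Im}\,z|\ge N^{-1+\varepsilon}$,
$$
\max_j\big|[(z-W)^{-1}]_{jj}-\kappa^{-1}\big|\prec|z-b|^{1/2}+(N|\mathrm{Im}\,z|)^{-1/2}. \tag{5}
$$

Rigidity gives $|\lambda_k-b|\prec(k/N)^{2/3}$. For each $\varepsilon>0$ it also gives, with overwhelming probability,
$$
b-\lambda_k\ge c(k/N)^{2/3}\qquad\text{for all }k\ge N^\varepsilon. \tag{6}
$$
Taking imaginary parts in (5) at $z=\lambda_k+iN^{-1+\varepsilon}$ gives
$$
\|w_k\|_\infty^2\prec N^{-1}\qquad\text{when }|\lambda_k-b|\le c/2. \tag{7}
$$

The following lemmas are proved in Appendix C, under Assumption 1.

**Lemma 1.** *Let $\lambda,\rho$ be deterministic and bounded away from zero and infinity, and let $\chi(v)=v/(\lambda\|v\|^2+\rho)^{1/2}$. Let $V_\chi$ and $A_\chi$ have columns $\chi(v_j)$ and $\chi(\tilde a_j)=a_j/(\lambda h_j+\rho\psi_j)^{1/2}$. Then $\|V_\chi\|_F=\|A_\chi\|_F+O_\prec(1)$. If $\theta=O(N^{1/3})$, then also*
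$$
V_\chi V_\chi'\succeq(1-o_p(1))\big(A_\chi A_\chi'+\gamma\rho^{-1}I\big).
$$

**Lemma 2.** *Let $W$ be an $N\times N$ null matrix and $P$ an independent symmetric matrix. Suppose that, with probability tending to one, $P$ has no eigenvalue within a fixed distance of $\kappa$. Put $\tilde P=\kappa P(\kappa I-P)^{-1}$, and suppose that*
$$
\mathrm{tr}|\tilde P|=O_p(N^{1/3}),\qquad \mathrm{tr}\tilde P/(Ns)\to-\tau\ \text{ in probability}.
$$
*Then for each fixed $x$, with probability tending to one,*
$$
n_+\big(W+P-(b+sx)I\big)=n_+(P-\kappa I)+\#\{k:\lambda_k(W)>b+s(x+\tau)\}.
$$

Write $x^\uparrow$ for the vector $x$ with its entries sorted.

**Lemma 3.** *If $A=0$, then for fixed $k$ and $x$,*
$$
\mathbb P\big(\lambda_k(R)\le b+sx\mid x_1^\uparrow,\dots,x_N^\uparrow\big)\to\mathrm{TW}_k(x)\quad\text{in probability.}
$$

**Lemma 4.** *Suppose $h_j\le1/2$ for $j\in\mathcal I$. The law of $(x_j^\uparrow)_{j\in\mathcal I}$ is within total variation distance $(2\sum_{j\in\mathcal I}h_j^3)^{1/2}$ of its law when $A=0$.*

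**Lemma 5.** *For both versions and every fixed $k$,*
$$
b-O_p(N^{-2/3})-o_p(\theta/N)\le q_k\le b+o_p(1).
$$
*If $\theta=O(N^{1/3})$, then $(q_k-b)/s\to\zeta_k$ in probability.*

### B.2 Proof of Theorem 1

**Part 1: no over-extraction.** Let $t_j=1/(1+d_j)$ and $M=\lfloor\theta/2\rfloor\le N/2$. Lemma 1 with $\lambda=\rho=1$ gives
$$
\sum_j(1-t_j)=(\sqrt\theta+O_\prec(1))^2.
$$
So $\sum_jt_j\le N-M$ with probability tending to one.

On this event, $(t_j)$ is coordinatewise at most a convex combination of indicators of sets $S$ of size $N-M$. The weights $p_S$ depend only on $V$. Put $b_M=(1+\sqrt{(N-M)/(n-K)})^2$. By (4) and the monotonicity and convexity of $\lambda_1$,
$$
(\lambda_{K+1}(R)-b_M)_+\le\sum_Sp_S\big(\lambda_1(U_SU_S')-b_M\big)_+ . \tag{8}
$$

Let $\Omega_S=(n-K)^{-1}\sum_{j\in S}g_jg_j'$, so that $U_SU_S'=\mathbb E(\Omega_S\mid U)$. For this Wishart matrix, whose dimensions are comparable, Ledoux and Rider (2010) prove
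$$
\mathbb P\big(\lambda_1(\Omega_S)\ge b_M(1+u)\big)\le Ce^{-cNu^{3/2}},\qquad 0<u\le1.
$$
Gaussian concentration gives the bound $Ce^{-cNu}$ for $u>1$. By Jensen's inequality and integration,
$$
\mathbb E\big(\lambda_1(U_SU_S')-b_M\big)_+\le\mathbb E\big(\lambda_1(\Omega_S)-b_M\big)_+\le CN^{-2/3}.
$$
Since $U$ and $V$ are independent, the right side of (8) is $O_p(N^{-2/3})$. Also $b_M\le b-M/n+O(1/N)$. Therefore
$$
\lambda_{K+1}(R)\le b-\theta/(2n)+O_p(N^{-2/3}).
$$
When $\theta/N^{1/3}\to\infty$, Lemma 5 gives $\lambda_{K+1}(R)<q_{K+1}$ with probability tending to one. This proves (i).

**Part 2: no under-extraction.** The sample variances tend to one uniformly in probability. Hence
$$
\lambda_K(R)\ge(1-o_p(1))\,\lambda_K(G\Sigma G'/n),
$$
where $G$ is an $n\times N$ standard normal matrix. The last eigenvalue is monotone in $\Sigma$.

Under Assumption 2(ii), $\Sigma$ dominates $\ell$ times a projection of rank $K$, for some fixed $\ell>(1+\sqrt\gamma)^2$. The law of large numbers gives $\lambda_K(R)\ge\ell-o_p(1)$.

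Under Assumption 2(i), fix $\sigma^2<1$ and a number $\ell$ with $1+\sqrt\gamma<\ell<\liminf\lambda_K(\Sigma)$. At most $\theta/(1-\sigma^2)=o(N)$ of the $\psi_j$ are below $\sigma^2$. So $\Sigma$ dominates a matrix with $K$ eigenvalues $\ell$, with $N-o(N)$ eigenvalues $\sigma^2$, and with the rest zero. By Baik and Silverstein (2006), the $K$th sample eigenvalue in this spiked model converges to
$$
\ell\big(1+\gamma\sigma^2/(\ell-\sigma^2)\big).
$$
This exceeds $(1+\sqrt\gamma)^2$ when $\sigma^2$ is close to one.

In either case, Lemma 5 gives $\lambda_K(R)>q_1\ge\dots\ge q_K$ with probability tending to one.

**Part 3: the equivalence.** Parts 1 and 2 prove sufficiency. Necessity follows from Remark 1 and Theorem 2, which is proved next without using Theorem 1. ∎

### B.3 Proof of Theorem 2

Here $\theta=O(N^{1/3})$. Fix $x$, and put $\lambda=b+sx$ and $P=V'V-\lambda D$. By (2) and Sylvester's law of inertia, $R$ has exactly $n_+(W+P-\lambda I)$ eigenvalues above $\lambda$. We verify the conditions of Lemma 2.

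**Part 1: the spectrum of $P$.** For some $c_0>0$ and large $N$, the matrix
$$
\Sigma-(1+\sqrt\gamma+c_0)I=AA'-\mathrm{diag}(h_j+\sqrt\gamma+c_0)
$$
has $K$ nonnegative eigenvalues. Thus $\sum_ja_ja_j'/(h_j+\sqrt\gamma+c_0)\succeq I$, and
$$
\sum_j\frac{a_ja_j'}{\sqrt\gamma+h_j}\succeq(1+c_1)I,\qquad c_1=\frac{c_0}{1+\sqrt\gamma}.
$$
Observe the identity
$$
bh_j+\kappa\psi_j=(1+\sqrt{\gamma_N})(\sqrt{\gamma_N}+h_j). \tag{9}
$$
For $\rho=\kappa$ it gives
$$
A_\chi A_\chi'+\gamma\rho^{-1}I\succeq\Big(\frac{1+c_1+\sqrt\gamma}{1+\sqrt\gamma}-o(1)\Big)I .
$$
Replacing $\rho$ by $\kappa+c$ multiplies this lower bound by no less than $\kappa/(\kappa+c)$.

For small fixed $c$, Lemma 1 then shows that, with probability tending to one, all eigenvalues of $V(\lambda D+(\kappa+c)I)^{-1}V'$ exceed one. Equivalently, $P$ has $K$ eigenvalues above $\kappa+c$. Its other eigenvalues are nonpositive, since $P\preceq V'V$.

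**Part 2: the trace.** We have $\tilde P=\kappa^2(\kappa I-P)^{-1}-\kappa I$, which has bounded norm by Part 1. It differs by a matrix of rank at most $K$ from
$$
-\kappa\lambda D(\kappa I+\lambda D)^{-1}.
$$
This last matrix is bounded and negative semidefinite. Its trace is $-\kappa\lambda\|V_\chi\|_F^2$, where now $\rho=\kappa$. Lemma 1 and (9) therefore give $\mathrm{tr}|\tilde P|=O_p(N^{1/3})$ and
$$
\mathrm{tr}\tilde P=-b\sqrt\gamma\sum_j\frac{h_j}{\sqrt\gamma+h_j}+o_p(N^{1/3})=-Ns\,(\tau+o_p(1)).
$$

**Part 3: conclusion.** By Lemma 2, for each fixed $x$ and with probability tending to one,
$$
\#\{k:\lambda_k(R)>b+sx\}=K+\#\{k:\lambda_k(W)>b+s(x+\tau)\}.
$$
It follows that $(\lambda_K(R)-b)/s\to\infty$ in probability. Applying the identity at finitely many values of $x$ also shows that $((\lambda_{K+j}(R)-b)/s)_{j\le m}$ converges in law to $(\xi_j-\tau)_{j\le m}$. Lemma 5 and Slutsky's theorem finish the proof. ∎

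## Appendix C. Proof of Lemmas

### C.1 Proof of Lemma 1

Gaussian concentration gives $\|\Gamma/\sqrt n-I\|\prec N^{-1/2}$, $\|g_j\|/\sqrt n-1\prec N^{-1/2}$ and $\|e_j\|\prec1$. Thus
$$
v_j=\tilde a_j+e_j/\sqrt n+O_\prec\big(N^{-1/2}\|\tilde a_j\|+N^{-1}\big).
$$
The derivative of $\chi$ has norm at most $C/(1+\|v\|)$ and equals $\rho^{-1/2}I+O(\|v\|^2)$. Use the first fact when $h_j\ge1/2$ and the second otherwise. In both cases,
$$
\chi(v_j)=\chi(\tilde a_j)+(n\rho)^{-1/2}e_j+O_\prec\big(\sqrt{h_j/N}+N^{-1}\big).
$$
With $E_0=(e_j)$, it follows that
$$
\|V_\chi-A_\chi-(n\rho)^{-1/2}E_0\|_F^2\prec(\theta+1)/N .
$$
This proves the first claim.

If $\theta=O(N^{1/3})$, this error tends to zero. Moreover $E_0E_0'/n\to\gamma I$ in probability. The rows of $E_0$ have projections of size $O_p(1)$ on the row space of $A_\chi$, which is deterministic and has dimension at most $K$. Hence
$$
\|V_\chi'w\|^2=(1+o_p(1))\big(\|A_\chi'w\|^2+\gamma/\rho\big)
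$$
uniformly over unit vectors $w$. ∎

### C.2 Proof of Lemma 2

Let $\lambda=b+sx$ and $k_0=\lfloor N^{1/10}\rfloor$. Put $H=(w_1,\dots,w_{k_0})$, $\Lambda=\mathrm{diag}(\lambda_k-\lambda)_{k\le k_0}$, and
$$
B=\kappa^{-1}HH'+\sum_{k>k_0}\frac{w_kw_k'}{\lambda-\lambda_k},\qquad E=B-\kappa^{-1}I .
$$
With overwhelming probability $B$ is positive definite, by (6). We also have $\|\Lambda\|\prec N^{-3/5}$ and
$$
W+P-\lambda I=(P-B^{-1})+H(\kappa I+\Lambda)H'. \tag{10}
$$

**Step 1: bounds on $E$.** By (6), with overwhelming probability,
$$
\|E\|_F^2\le CN+C\sum_{k>k_0}(N/k)^{4/3}\le CN^{13/10}.
$$
Let $\eta=N^{-3/5}$ and $z=\lambda+i\eta$. By (6) and (7),
$$
\big|B_{jj}-[(z-W)^{-1}]_{jj}\big|\prec\frac{k_0}{N\eta}+\frac\eta N\sum_{k>k_0}(N/k)^{4/3}+\eta\prec N^{-3/10}.
$$
So (5) gives $\max_j|E_{jj}|\prec N^{-1/5}$.

**Step 2: averaging.** Let $S=|\tilde P|$. Outside an event of arbitrarily small probability, $\|S\|\le C$ and $\mathrm{tr}S\le CN^{1/3}$. Then $\|S\|_F^2\le CN^{1/3}$.

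Conjugating $W$ by an independent uniform signed permutation matrix does not change the law of $(W,P)$. We take expectations $\mathbb E_\pi$ over this matrix alone.

In the expansion of $\mathrm{tr}(SESE)$, only terms whose four indices occur in pairs survive the random signs. Therefore
$$
\mathbb E_\pi\|S^{1/2}ES^{1/2}\|_F^2\le\|S\|_F^2\max_jE_{jj}^2+\big((\mathrm{tr}S)^2+\|S\|_F^2\big)\frac{\|E\|_F^2}{N(N-1)}\prec N^{-1/30}.
$$
Thus $\delta:=\|S^{1/2}ES^{1/2}\|=o_p(1)$.

Next let $Y$ be $S$ or $\tilde P$, and let $k,l\le k_0$. The variable $w_k'Yw_l$ has $\mathbb E_\pi$-mean $\mathbf 1\{k=l\}\,\mathrm{tr}Y/N$. Its diagonal part is a linear permutation statistic, and its off-diagonal part is a quadratic form in independent signs. Each has variance at most
$$
C\|Y\|_F^2\|w_k\|_\infty^2\|w_l\|_\infty^2\prec N^{-5/3}.
$$
Since $k_0N^{-5/6}\le N^{-11/15}$, summing over $k,l$ gives, in operator norm,
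$$
H'\tilde PH=-\tau sI+o_p(s),\qquad \|H'SH\|=O_p(s). \tag{11}
$$

**Step 3: inertia.** For $0\le t\le1$, the matrix $B_t=\kappa^{-1}I+tE$ is positive definite, and
$$
I-B_tP=(I-tE\tilde P)(I-P/\kappa).
$$
The spectral radius of $E\tilde P$ is at most $\delta$. When $\delta<1$, the matrix $P-B_t^{-1}$ is therefore invertible for every $t$. Hence $n_+(P-B^{-1})=n_+(P-\kappa I)$.

Use the same factorization, the relation $BH=H/\kappa$, and the identity $(B^{-1}-P)^{-1}=B+BP(I-BP)^{-1}B$. For $\delta<1/2$ they give
$$
\begin{aligned}
H'(B^{-1}-P)^{-1}H&=\kappa^{-1}I+\kappa^{-2}H'\tilde P(I-E\tilde P)^{-1}H\\
&=\kappa^{-1}I+\kappa^{-2}H'\tilde PH+O\big(\delta\|H'SH\|\big).
\end{aligned}
$$
The last line follows by expanding in a Neumann series.

For invertible symmetric $M$ and positive definite $\Theta$, the two Schur complements of $\begin{pmatrix}M&H\\H'&-\Theta^{-1}\end{pmatrix}$ give
$$
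n_+(M+H\Theta H')=n_+(M)+n_+(-H'M^{-1}H-\Theta^{-1}).
$$
Apply this to (10), using (11) and $(\kappa I+\Lambda)^{-1}=\kappa^{-1}I-\kappa^{-2}\Lambda+o_p(s)$. We obtain
$$
n_+(W+P-\lambda I)=n_+(P-\kappa I)+n_+\big(\Lambda-\tau sI+o_p(s)\big).
$$
By the edge limit, the distance from $\lambda+\tau s$ to the spectrum of $W$, divided by $s$, is bounded away from zero in probability. So the error term does not change the count, with probability tending to one. By (6), eigenvalues with $k>k_0$ lie below $\lambda+\tau s$. ∎

### C.3 Proof of Lemma 3

Let $\mathcal S=(x_j^\uparrow)_{j\le N}$. Take $f\in C_c^\infty(\mathbb R)$ and a bounded function $\Phi$ with two bounded derivatives. Put
$$
Z=\Phi\Big(\sum_if\big((\lambda_i(R)-b)/s\big)\Big).
$$
We first show that $\mathrm{Var}\,\mathbb E(Z\mid\mathcal S)\to0$.

Fix $j$ and write $u=x_j$. On $\mathbf 1^\perp$, let $M=\sum_{i\ne j}x_ix_i'$ and $G=(M-(b+sw)I)^{-1}$ for $w\in\mathbb C\setminus\mathbb R$. Put $t_0=\mathrm{tr}f((M-bI)/s)$.

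Let $\tilde f$ be a compactly supported almost analytic extension of $f$, so that $\bar\partial\tilde f(w)=O(|\mathrm{Im}\,w|^L)$ for every $L$. The Helffer–Sjöstrand and Sherman–Morrison formulas give $Z=\Phi(t_0+\Delta)$ for large $N$, where
$$
\Delta=-\frac1\pi\int\bar\partial\tilde f(w)\,\frac{s\,u'G^2u}{1+u'Gu}\,d^2w .
$$
The fraction has modulus at most $1/|\mathrm{Im}\,w|$. With $\varepsilon=1/100$, the region $|\mathrm{Im}\,w|<N^{-\varepsilon}$ thus contributes $O(N^{-1})$.

On the rest of the support, (6) gives $\|G\|_F^2\le CN^{4/3+3\varepsilon}$. Accounting for the zero eigenvalues, (5) gives
$$
1+\frac{\mathrm{tr}G}{n}=1-\frac{\gamma}{\kappa}-\frac{1-\gamma}{b}+o(1)=\frac{\sqrt\gamma}{1+\sqrt\gamma}+o(1).
$$
Both hold on an event of overwhelming probability that depends only on $M$.

The vector $u$ is uniform and independent of $M$. So the Hanson–Wright inequality gives
$$
u'Gu-\mathrm{tr}G/n\prec\|G\|_F/n\prec N^{-3/10},\qquad s|u'G^2u|\le s\|Gu\|^2\prec N^{-3/10}.
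$$
A union bound over a polynomially fine grid makes these bounds uniform in $w$.

Replace the denominator in $\Delta$ by $1+\mathrm{tr}G/n$ and expand $\Phi$. This gives
$$
Z=\Phi(t_0)+u'Y_ju+r_j,\qquad r_j\prec N^{-3/5},
$$
where the real matrix $Y_j$ depends only on $M$ and is set to zero off the event above. As $r_j$ is polynomially bounded, $\mathbb Er_j^2=o(1/N)$.

Averaging over permutations gives $\mathbb E(uu'\mid u^\uparrow)=I/n$ on $\mathbf 1^\perp$. Consequently $\mathbb E(Z-r_j\mid\mathcal S)$ does not depend on $x_j^\uparrow$. The Efron–Stein and Jensen inequalities yield
$$
\mathrm{Var}\,\mathbb E(Z\mid\mathcal S)\le\sum_j\mathbb Er_j^2\to0 .
$$

Finally, choose $f$ between the indicators of $(x+\delta,L)$ and $(x,L+1)$. Choose $\Phi$ to increase from $0$ on $(-\infty,k-1]$ to $1$ on $[k,\infty)$. With $\hat\xi_i=(\lambda_i(R)-b)/s$,
$$
\mathbf 1\{\hat\xi_k>x+\delta\}-\mathbf 1\{\hat\xi_1\ge L\}\le Z\le\mathbf 1\{\hat\xi_k>x\}.
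$$
Take conditional expectations, at $x$ and at $x-\delta$, and use the variance bound and the edge limit. Letting $\delta\downarrow0$ and $L\uparrow\infty$ proves the claim. ∎

### C.4 Proof of Lemma 4

Each $x_j$ is marginally uniform on the sphere, and the columns are independent given $F$. By data processing, the Kullback–Leibler divergence between the two laws in the lemma is at most $\sum_{j\in\mathcal I}I(F;x_j^\uparrow)$, where $I(\cdot\,;\cdot)$ denotes mutual information.

Choose an orthonormal basis $\{\varphi\}$ of permutation-invariant functions on the sphere, consisting of spherical harmonics and including the constant. Apply Jensen's inequality and Parseval's identity to the conditional density of $x_j^\uparrow$. This gives
$$
I(F;x_j^\uparrow)\le\log\sum_\varphi\mathbb E\big[\mathbb E(\varphi(x_j)\mid F)^2\big].
$$

The centered column has the form $\sqrt{h_j}\,g+\sqrt{1-h_j}\,\tilde g$. Here $g$ and $\tilde g$ are standard normal on $\mathbf 1^\perp$, $g$ is determined by $F$, and $\tilde g$ is independent of $F$.

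If $\varphi$ has degree $l$, then $y\mapsto\varphi(y/\|y\|)$ is orthogonal, under Gaussian measure, to all polynomials of degree below $l$. Its Hermite expansion therefore starts at degree at least $l$. Mehler's formula gives
$$
\mathbb E\big[\mathbb E(\varphi(x_j)\mid F)^2\big]\le h_j^l .
$$

The symmetric polynomials on $\mathbf 1^\perp$ are freely generated by the power sums of degrees $2,\dots,T$. Passing to harmonic polynomials removes the multiples of the quadratic power sum. So the dimensions of the invariant harmonics have generating function $\prod_{k=3}^T(1-t^k)^{-1}$. Hence
$$
I(F;x_j^\uparrow)\le-\sum_{k\ge3}\log(1-h_j^k)\le4h_j^3 .
$$
Pinsker's inequality completes the proof. ∎

### C.5 Proof of Lemma 5

For the simulation version, the claims follow from the edge limit. For the permutation version, put
$$
\theta_+=\max(\theta,N^{1/3}),\qquad J=\{j:h_j>\theta_+^{-3/5}\}.
$$
Then $|J|\le\theta_+^{8/5}$ and $\sum_{j\notin J}h_j^3\le\theta_+^{-1/5}\to0$.

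**Step 1: coupling.** Write $x_j^*=\pi_jx_j^\uparrow$ with independent uniform permutations $\pi_j$. Define $X^\circ$ by $x_j^\circ=x_j^*$ for $j\notin J$ and $x_j^\circ=\pi_j\tilde x_j^\uparrow$ for $j\in J$. The $\tilde x_j$ are fresh independent uniform unit vectors in $\mathbf 1^\perp$. Let $R^\circ=X^{\circ\prime}X^\circ$, and let $\mathcal G$ be generated by the data and the $\tilde x_j$.

By Lemma 4, $X^\circ$ is within total variation distance $o(1)$ of a matrix with independent uniform columns. By Lemma 3, the conditional law of $(\lambda_k(R^\circ)-b)/s$ given $\mathcal G$ converges in probability to $\mathrm{TW}_k$.

The threshold $q_k$ is a conditional quantile of $\lambda_k(R^*)$ given $\mathcal G$. An event whose probability tends to one has conditional probability tending to one in probability. So it suffices to compare $\lambda_k(R^*)$ and $\lambda_k(R^\circ)$ unconditionally.

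**Step 2: size of $\Delta=X^*-X^\circ$.** For a standard normal $g\in\mathbb R^T$, the Gaussian empirical Wasserstein bound of Bobkov and Ledoux (2019) gives
$$
\mathbb E\|g^\uparrow-\mathbb Eg^\uparrow\|^2=O(\log\log T).
$$
Sorting is 1-Lipschitz, so Gaussian concentration gives $\|g^\uparrow-\mathbb Eg^\uparrow\|\prec1$. Centering and normalizing $g$ produces a vector within $O_\prec(N^{-1/2})$ of $g/\sqrt T$. Hence every column of $\Delta$ satisfies $\|\Delta_j\|\prec N^{-1/2}$.

Given $\mathcal G$, these columns are independent, with $\mathbb E(\Delta_j\Delta_j'\mid\mathcal G)=\|\Delta_j\|^2I/n$ on $\mathbf 1^\perp$. We use the matrix Chernoff bound (Tropp, 2012). For independent positive semidefinite $n\times n$ summands of norm at most $L$, whose expected sum has norm at most $\nu$, it bounds the probability that the sum has norm above $t\ge e\nu$ by $n(e\nu/t)^{t/L}$. It follows that $\|\Delta\|\prec N^{-1/2}$. In particular $q_k\le b+o_p(1)$.

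**Step 3: lower bound.** Let $u$ be a unit vector in the span of the top $k$ left singular vectors of $X^\circ$. Since $\Delta$ vanishes outside the columns in $J$,
$$
\|X^{*\prime}u\|^2\ge\|X^{\circ\prime}u\|^2-2\|(X^{\circ\prime}u)_J\|\,\|\Delta\|.
$$
The vector $X^{\circ\prime}u$ is a bounded combination of the top $k$ eigenvectors of $R^\circ$. By (7) and the min–max principle, with probability tending to one,
$$
\lambda_k(R^*)\ge\lambda_k(R^\circ)-N^{1/30}\sqrt{|J|}/N\ge\lambda_k(R^\circ)-o(\theta_+/N).
$$
This proves the general lower bound. When $\theta=O(N^{1/3})$, it also gives $q_k\ge b+s\zeta_k-o_p(s)$.

**Step 4: upper bound when $\theta=O(N^{1/3})$.** Let $I_J$ be the coordinate projection on $J$, and let $\delta=N^{-1/4}$. Then
$$
X^*X^{*\prime}\preceq X^\circ(I+\delta I_J)X^{\circ\prime}+(1+\delta^{-1})\Delta\Delta' .
$$
The last term has norm $O_\prec(N^{-3/4})=o_p(s)$.

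The first term on the right has $n_+(R^\circ+P-\lambda I)$ eigenvalues above $\lambda=b+sx$, where $P=\lambda\delta(1+\delta)^{-1}I_J$. Here $\|P\|\to0$ and
$$
\mathrm{tr}|\tilde P|=O(\delta|J|)=O(N^{17/60})=o(N^{1/3}).
$$
By Lemma 2 with $\tau=0$, this count equals the number of eigenvalues of $R^\circ$ above $\lambda$, with probability tending to one. As $x$ is arbitrary, Step 1 gives $q_k\le b+s\zeta_k+o_p(s)$. ∎
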